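\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[scale=0.81,centering]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\esper}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zone}{\mathscr{Z}}
\newcommand{\gap}{\mathscr{G}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bd}{\partial^{1/T}}
\DeclareMathOperator{\dist}{dist}

\title{Optimal local limit theorems under a zone of control}
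\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which local limit theorems follow from a \emph{zone of control}, the hypothesis under which Dal Borgo, M\'eliot and Nikeghbali obtained stable approximations at small scales. We give necessary and sufficient conditions on the scale, the position and the shape of the window. They come from matching upper and lower bounds on the worst possible error, which hold for every interval and for every Borel set of diameter at most $2$, anywhere on the line. We also identify all the local limits at the critical scale and, for stable laws with full support, the sharp constants in the error term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that real random variables $Y_n$ converge in law to a distribution $\phi$ with continuous density $p$, and write $m$ for the Lebesgue measure. A \emph{local limit theorem} is an estimate
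\begin{equation}\label{eq:llt}
\proba\!\left[Y_n-x_n\in\frac{1}{s_n}\,B\right]\sim\frac{p(x_n)\,m(B)}{s_n}
\end{equation}
for a window with shape $B$, position $x_n$ and scale $s_n\to+\infty$. It requires more than convergence in law. When $\phi$ is stable, Dal Borgo, M\'eliot and Nikeghbali \cite{DMN17} derived it from one hypothesis on Fourier transforms, for a fixed position and an open range of polynomial scales. Our purpose is to find all the windows for which their hypothesis implies \eqref{eq:llt}, and the size of the error that it allows.

\subsection{Mod-\texorpdfstring{$\phi$}{phi} convergence and zones of control}
We use the convention $\widehat\mu(\xi)=\int\E^{\I\xi y}\,\mu(dy)$. Throughout, $\phi$ is the stable law with parameters $c>0$, $\alpha\in(0,2]$ and $\beta\in[-1,1]$. Thus $\widehat\phi(\xi)=\E^{\eta(\I\xi)}$, where
$$\eta(\I\xi)=\begin{cases}-|c\xi|^\alpha\left(1-\I\beta\tan(\frac{\pi\alpha}{2})\,\mathrm{sgn}(\xi)\right)&\text{if }\alpha\neq1,\\[1mm] -|c\xi|\left(1+\I\beta\frac{2}{\pi}\,\mathrm{sgn}(\xi)\log|\xi|\right)&\text{if }\alpha=1.\end{cases}$$
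Given random variables $X_n$ and positive numbers $t_n\to+\infty$, put $\theta_n(\xi)=\esper[\E^{\I\xi X_n}]\,\E^{-t_n\eta(\I\xi)}$. Mod-$\phi$ convergence means that these residues converge locally uniformly. The following quantitative variant is due to F\'eray, M\'eliot and Nikeghbali \cite{FMN17}. We use it in the form of \cite[Section 3.1]{DMN17}.

\begin{definition}
Fix $\nu,\omega,K,K_1,K_2>0$ and $\gamma\in\R$. The sequence $(X_n)$ has the zone of control $[-Kt_n^\gamma,Kt_n^\gamma]$, with index $(\nu,\omega)$, if:
\begin{enumerate}[label=\textup{(Z\arabic*)}]
\item $|\theta_n(\xi)-1|\leq K_1|\xi|^\nu\exp(K_2|\xi|^\omega)$ whenever $|\xi|\leq Kt_n^\gamma$;
\item $\alpha\leq\omega$, $-\frac1\alpha<\gamma\leq\frac{1}{\omega-\alpha}$ and $K\leq(\frac{c^\alpha}{2K_2})^{1/(\omega-\alpha)}$.
\end{enumerate}
The upper bounds on $\gamma$ and $K$ are omitted when $\omega=\alpha$.
\end{definition}

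We fix $(t_n)$ and all these parameters, subject to (Z2), and we call \emph{admissible} the sequences that satisfy (Z1). Set $Y_n=t_n^{-1/\alpha}X_n$ if $\alpha\neq1$, and $Y_n=X_n/t_n-\frac{2c\beta}{\pi}\log t_n$ if $\alpha=1$. In both cases $\esper[\E^{\I\xi Y_n}]=\widehat\phi(\xi)\,\theta_n(t_n^{-1/\alpha}\xi)$. The two relevant quantities are
$$T_n=K\,t_n^{\gamma+1/\alpha}\to+\infty\qquad\text{and}\qquad\eps_n=K_1\,t_n^{-\nu/\alpha}\to0.$$
Indeed, $(X_n)$ is admissible exactly when, for each $n$, the law of $Y_n$ belongs to the set $\zone_n$ of probability measures $\mu$ such that
\begin{equation}\label{eq:class}
|\widehat\mu(\xi)-\widehat\phi(\xi)|\leq\eps_n|\xi|^\nu\exp\left(-|c\xi|^\alpha+K_2t_n^{-\omega/\alpha}|\xi|^\omega\right)\qquad\text{for }|\xi|\leq T_n.
\end{equation}
By (Z2), for $n$ large, the argument of the exponential lies between $-|c\xi|^\alpha$ and $-\frac12|c\xi|^\alpha$. The worst error that the zone of control allows on a Borel set $B$ is
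$$\Delta_n(B)=\sup_{\mu\in\zone_n}|\mu(B)-\phi(B)|.$$

\subsection{Stable densities and their local scales}\label{subsec:stable}
Since $|\widehat\phi(\xi)|=\E^{-|c\xi|^\alpha}$, the density $p$ is smooth, and all its derivatives are bounded. It is unimodal by Yamazato's theorem \cite{Yam78}. The set $\{p>0\}$ is an open half-line if $\alpha<1$ and $|\beta|=1$, and it is $\R$ otherwise \cite{Zol86}.

The error at a point $x$ will be expressed with the following functions, where $u_n(y)=+\infty$ if $p(y)=0$:
\begin{align*}
u_n(y)&=\max\left\{1,\left(\eps_n/p(y)\right)^{\frac{1}{\nu+1}}\right\},&h_n(x)&=\inf_{y\in\R}\left(|x-y|+u_n(y)\right),\\
a_n(x)&=\eps_n\,h_n(x)^{-\nu},&W_n(x)&=\min\left\{T_n,\left(\log(\E\,h_n(x))\right)^{1/\alpha}\right\}.
\end{align*}
They have a simple meaning. To put extra mass at $x$ without leaving $\zone_n$, one has to take it from a place where $\phi$ has enough, and $h_n(x)$ is the distance to that place. The amount that can be moved is of order $a_n(x)$, and it can be concentrated on a length $1/W_n(x)$. Where $p(x)\geq\eps_n$, one has $h_n(x)=W_n(x)=1$ and $a_n(x)=\eps_n$. Explicit formulas in the tails are given in Section \ref{sec:examples}.

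\subsection{Main results and outline of the paper}
The main theorem of \cite[Section 3.2]{DMN17} states that
$$s_n\,\proba[Y_n-x\in B/s_n]\to p(x)\,m(B)$$
for every admissible sequence, provided that $x$ is fixed, that $B$ is bounded with $m(\partial B)=0<m(B)$, and that $s_n=t_n^\delta$ with $0<\delta<\gamma+\frac1\alpha$. Under the same hypothesis of a zone of control, we prove three results.

\begin{enumerate}
\item Consider any window on which $p$ is asymptotically constant. Then \eqref{eq:llt} holds for all admissible sequences \emph{if and only if}
$$m(\partial B)=0,\qquad s_n=o(T_n)\qquad\text{and}\qquad\eps_n=o(p(x_n)).$$
This is Theorem \ref{thm:llt}, which also gives a rate that is uniform in the position.

\item Theorem \ref{thm:error} computes $\Delta_n(B)$, up to constant factors, for all Borel sets of diameter at most $2$ and for all intervals. For an interval $I$ of any length and position,
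$$\Delta_n(I)\asymp\sum_{x\in\partial I}\left(\frac{p(x)}{T_n}+a_n(x)\,\min\left\{1,\left(m(I)+\frac1{T_n}\right)W_n(x)\right\}\right).$$
In particular, half-lines give an optimal non-uniform Berry--Esseen bound.

\item At the critical scale $s_n=T_n$, the possible local limits are exactly the non-negative measures whose Fourier transform agrees on $(-1,1)$ with that of the Lebesgue measure. For windows of length $1/T_n\ll\ell_n\ll1$ at a fixed point $x$, and if $p$ has no zero,
$$\Delta_n([x,x+\ell_n])\sim\frac{2\pi\,p(x)}{T_n}+\frac{\Gamma(\frac{\nu+1}{\alpha})}{\pi\alpha\,c^{\nu+1}}\,\eps_n\ell_n.$$
Both facts are proved in Theorem \ref{thm:critical}.
\end{enumerate}

Let us situate these statements. At a \emph{fixed} position, the sufficiency of $s_n=o(T_n)$ can already be read from the proof in \cite{DMN17}, or from \cite[Theorem 5 and Proposition 1]{DKN15}. To our knowledge, the necessity of the three conditions, the exact range of positions, the two-sided estimates and the description of the critical regime are new. The Kolmogorov distance was bounded by $O(1/T_n)$ in \cite[Theorem 2.16]{FMN17}, when $\eps_n=O(1/T_n)$. Our second result shows that this order is optimal, and refines it in the tails. The non-uniform smoothing inequalities that we know of (see the survey \cite{Bob16}) require moments, or derivatives of the Fourier transforms, and a zone of control does not provide estimates on these derivatives. Likewise, the precise deviations of \cite{FMN16} require Laplace transforms.

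As in \cite{Ess45,DKN15,FMN17,DMN17}, the upper bounds use test functions with compactly supported Fourier transforms. The gain in the tails comes from the positivity of the law of $Y_n$. The constant $2\pi$ comes from the extremal functions of Beurling and Selberg \cite{Vaa85}, for which lattices are the classical case of equality. The lower bounds require probability measures that satisfy \eqref{eq:class}, although $p$ may be extremely small or zero near the window. Their construction is the main new ingredient.

Optimality always refers to the class of admissible sequences: a particular model may obey a local limit theorem in more windows. Also, for the one-sided stable laws, we obtain the equivalent in the third item only as an upper bound.

The paper is organised as follows.
\begin{itemize}
\item Section \ref{sec:tools} prepares the test functions and the properties of $h_n$.
\item Section \ref{sec:main} contains the optimal local limit theorem and the two-sided estimates.
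\item Section \ref{sec:critical} deals with the critical scale and the sharp constants.
\item Section \ref{sec:examples} makes the results explicit for Gaussian and heavy-tailed reference laws.
\end{itemize}

\section{Test functions and local scales}\label{sec:tools}

We write $A\lesssim B$ if $A\leq CB$, where $C$ depends only on $\phi$ and on the parameters of the zone. We write $A\asymp B$ if $A\lesssim B\lesssim A$. The index $n$ is usually dropped. Fix an integer $k\geq\max(2,\nu+\frac1\alpha)$ with $k(\gamma+\frac1\alpha)>\frac\nu\alpha$, and put $M=k+2$. We always take $n$ large, with a threshold that does not depend on the points or sets considered. In particular,
$$T\geq1\qquad\text{and}\qquad T^{-k}\leq\eps\leq1.$$
We set $\br y=1+|y|$, so that $\br{y+z}\leq\br y\br z$, and $g_V(y)=Vg(Vy)$ for $V>0$. The \emph{spectrum} of a function is the support of its Fourier transform.

\subsection{Functions with compact spectrum}
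We fix three real even functions.
\begin{itemize}
\item $\chi$ is a Schwartz function with spectrum in $[-1,1]$, such that $0\leq\widehat\chi\leq1$ and $\widehat\chi=1$ on $[-\frac12,\frac12]$.
\item $G$ is a non-zero Schwartz function with spectrum in $\{\frac12\leq|\xi|\leq1\}$, such that $\widehat G\geq0$. By Fourier inversion, $G>0$ on $[-1,1]$.
\item $\kappa$ is the convolution of $\br{\cdot}^{-M}$ with $y\mapsto\chi(\varsigma y/2)^2$, where $\varsigma=\min(\frac12,\nu^{1/\alpha}/c)$. It has spectrum in $[-\varsigma,\varsigma]$, and $\kappa(y)\asymp\br y^{-M}$.
\end{itemize}
Let $\bar\nu$ be the largest integer strictly smaller than $\nu$. Taylor's formula gives $|\E^{\I v}-\sum_{j\leq\bar\nu}(\I v)^j/j!|\leq2|v|^\nu$. So, if the moments of orders $0,\ldots,\bar\nu$ of a function $\sigma$ vanish, then for any $y_0$,
\begin{equation}\label{eq:taylor}
|\widehat\sigma(\xi)|\leq2|\xi|^\nu\int|y-y_0|^\nu\,|\sigma(y)|\,dy.
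\end{equation}
The next function has vanishing moments and positive tails. It will restore positivity in our constructions.

\begin{lemma}\label{lem:psi}
There is a real function $\psi$ with compact spectrum, whose moments of orders $0,\ldots,\bar\nu$ vanish, and such that $|\psi(y)|\lesssim\br y^{-M}$ on $\R$ and $\psi(y)\geq\br y^{-M}$ for $|y|\geq1$.
\end{lemma}

\begin{proof}
Subtract from $2(1+y^2)^{-M/2}$ a smooth function supported in $(-1,1)$ with the same moments up to order $\bar\nu$. A polynomial times a bump function will do. The difference $g$ satisfies $|g(y)|+|g'(y)|\lesssim\br y^{-M}$, and $g(y)\geq2\br y^{-M}$ for $|y|\geq1$. For $R\geq1$,
$$|\chi_R*g(y)-g(y)|\leq\int|\chi(v)|\,|g(y-v/R)-g(y)|\,dv\lesssim\frac{\br y^{-M}}{R}\int|\chi(v)|\br v^{M+1}dv.$$
Convolution preserves the vanishing of the moments, so $\psi=\chi_R*g$ works for a large fixed $R$.
\end{proof}

\subsection{Regularity of the local scales}
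\begin{lemma}\label{lem:scales}
Let $x,y\in\R$ and $h=h(x)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item One has $a(y)\leq a(x)\br{x-y}^\nu$ and $W(y)\leq W(x)\br{x-y}^{1/\alpha}$. Moreover, $\min(\eps,p(x))\leq a(x)\leq\eps$ and $a(x)W(x)\lesssim\eps$.
\item If $h>2$ and $|y-x|\leq h/2$, then $p(y)\lesssim a(x)/h$.
\item One has $p(y)\lesssim p(x)+a(x)\br{T(x-y)}^k$.
\item There is an interval $J=[y_0-w,y_0+w]$ with $1\leq w\leq2h$ and $|x-y_0|\lesssim h$, on which $p\geq\eps w^{-\nu-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $h$ is $1$-Lipschitz and $1\leq h\leq u$. Hence $h(y)\leq h(x)\br{x-y}$ for all $x,y$, which gives the first two inequalities. The lower bound on $a$ follows from $h\leq u$. The last bound holds because $h^{-\nu}(\log(\E h))^{1/\alpha}$ is bounded for $h\geq1$.

(b) We have $u(y)\geq h-|x-y|\geq h/2>1$, so $p(y)=\eps\,u(y)^{-\nu-1}\leq\eps(2/h)^{\nu+1}$.

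(c) We first show that $p^{1/k}$ is Lipschitz, by the usual argument for Landau--Kolmogorov inequalities. Let $z$ be to the right of a mode, with $p(z)>0$, and put $\delta=p(z)^{1/k}$. By unimodality, $0\leq p(z+\delta v)\leq p(z)$ for $v\in[0,1]$. The Taylor polynomial of degree $k-1$ of this function of $v$ is therefore bounded on $[0,1]$ by $p(z)+\|p^{(k)}\|_\infty\delta^k\lesssim p(z)$. All norms on polynomials of degree less than $k$ are equivalent, so $\delta|p'(z)|\lesssim p(z)$. This means $|(p^{1/k})'(z)|\lesssim1$, and the left of the mode is symmetric. Consequently,
$$p(y)\lesssim p(x)+|x-y|^k\leq p(x)+\eps\br{T(x-y)}^k.$$
This proves (c) if $h\leq2$. If $h>2$ and $|y-x|\leq h/2$, we use (b). If $h>2$ and $|y-x|>h/2$, then $a(x)\br{T(x-y)}^k\gtrsim\eps T^kh^{k-\nu}\geq1\gtrsim p(y)$.

(d) Choose $z$ with $|x-z|+u(z)\leq2h$, and note that $p(z)\geq\eps\,u(z)^{-\nu-1}$. Let $y^*$ be a mode. If $|z-y^*|\geq2u(z)$, take $w=u(z)$, and let $J$ extend from $z$ towards $y^*$. Then $p\geq p(z)$ on $J$. Otherwise $|x-y^*|\leq4h$. In that case, take for $J$ a fixed compact interval of length $2$ in $\{p>0\}$, on which $p\geq\eps$ for $n$ large.
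\end{proof}

Finally, we measure the largest density of a Borel set $A$ at resolution $1/V$ by
$$\Theta_V(A)=\sup_{z\in\R}\,V\,m\!\left(A\cap\left[z,z+\tfrac1V\right]\right).$$
Let $V,V'\geq1$, and let $A$ have diameter at most $4$. Coverings by intervals of length $1/V$ give
\begin{equation}\label{eq:theta}
\begin{gathered}
\tfrac15\,m(A)\leq\Theta_V(A)\leq V\,m(A),\qquad\Theta_{V'}(A)\leq2\max(1,V'/V)\,\Theta_V(A),\\
\sup_{z\in\R}\int_A|\chi_V(z-y)|\,dy\lesssim\Theta_V(A).
\end{gathered}
\end{equation}

\section{Zones of control and optimal local limit theorems}\label{sec:main}

\subsection{Necessary and sufficient conditions}
For $\delta>0$, we write $\partial^\delta B=\{y:\dist(y,\partial B)\leq\delta\}$.

\begin{theorem}\label{thm:llt}
Let $B$ be a bounded Borel set with $m(B)>0$, and let $s_n\to+\infty$.
\begin{enumerate}
\item For every admissible sequence and $n$ large,
$$\sup_{x\in\R}\left|s_n\,\proba\!\left[Y_n-x\in\frac{B}{s_n}\right]-p(x)\,m(B)\right|\lesssim m(\partial^{s_n/T_n}B)+\eps_n\,m(B)+\frac1{s_n}\int_B|v|\,dv.$$
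\item Let $(x_n)$ be points with $p(x_n)>0$, such that
\begin{equation}\label{eq:flat}
\frac{p(x_n+v/s_n)}{p(x_n)}\to1\quad\text{locally uniformly in }v.
\end{equation}
Then \eqref{eq:llt} holds for every admissible sequence if and only if $m(\partial B)=0$, $s_n=o(T_n)$ and $\eps_n=o(p(x_n))$.
\end{enumerate}
\end{theorem}

The first part contains the theorem of \cite{DMN17}, since $m(\partial^\delta B)$ decreases to $m(\partial B)$ as $\delta\to0$. Condition \eqref{eq:flat} concerns only the reference law. It allows one to replace $\phi(x_n+B/s_n)$ by the right-hand side of \eqref{eq:llt}, and it is automatic when the position is fixed. Theorem \ref{thm:llt} follows from the next estimate, in which no such condition appears.

\begin{theorem}\label{thm:error}
The following hold for $n$ large, uniformly in $x$, $B$ and $I$.
\begin{enumerate}
\item For every $x\in\R$ and every Borel set $B\subset[x-1,x+1]$,
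$$\Delta_n(B)\asymp\phi(\partial^{1/T_n}B)+a_n(x)\,\Theta_{W_n(x)}(B\cup\partial^{1/T_n}B).$$
\item For every interval $I$ with $1\leq m(I)\leq+\infty$,
$$\Delta_n(I)\asymp\sum_{x\in\partial I}\left(\frac{p(x)}{T_n}+a_n(x)\right).$$
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:interval}
For $n$ large and every interval $I$, including points and half-lines,
$$\Delta_n(I)\asymp\sum_{x\in\partial I}\left(\frac{p(x)}{T_n}+a_n(x)\,\min\left\{1,\left(m(I)+\frac1{T_n}\right)W_n(x)\right\}\right).$$
\end{corollary}

\begin{proof}
Only the case $m(I)\leq1$ is to be checked. By Lemma \ref{lem:scales}(a), the functions $a$ and $W$ have the same order at both endpoints. The set $I\cup\bd I$ is an interval of length $m(I)+2/T$, so its $\Theta_W$ equals $\min\{1,(m(I)+2/T)W\}$. By Lemma \ref{lem:scales}(c), $\phi(\bd I)+a/T\asymp\sum_{x\in\partial I}p(x)/T+a/T$. The term $a/T$ is absorbed by $a\,\Theta_W$.
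\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:llt}, assuming Theorem \ref{thm:error}]
Let $A\subset[x-1,x+1]$ be a Borel set. Theorem \ref{thm:error}, \eqref{eq:theta} and Lemma \ref{lem:scales}(a) give
\begin{equation}\label{eq:sandwich}
\phi(\bd A)+\min(\eps,p(x))\,m(A)\lesssim\Delta(A)\lesssim\phi(\bd A)+\eps\,m(A\cup\bd A).
\end{equation}
Take $A=x+B/s_n$ with $n$ large. Then $\bd A=x+s_n^{-1}\partial^{\delta_n}B$, where $\delta_n=s_n/T_n$. The first part follows, because $p$ is bounded and Lipschitz.

For the second part, put $A_n=x_n+B/s_n$. By \eqref{eq:flat}, $s_n\phi(A_n)\sim p(x_n)m(B)$. The laws of the $Y_n$ can be chosen freely in the sets $\zone_n$. Hence \eqref{eq:llt} holds for all admissible sequences if and only if $R_n=s_n\Delta_n(A_n)/p(x_n)$ tends to $0$. By \eqref{eq:sandwich} and \eqref{eq:flat}, for $n$ large,
$$R_n\gtrsim m(\partial^{\min(1,\delta_n)}B)+\min\left(1,\frac{\eps_n}{p(x_n)}\right)m(B).$$
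Since $m(\partial^\delta B)\geq\max(2\delta,m(\partial B))$, the three conditions are necessary. Conversely, if they hold, then the upper bound in \eqref{eq:sandwich} gives $R_n\lesssim m(\partial^{\delta_n}B)+\eps_nm(B)/p(x_n)\to0$.
\end{proof}

\subsection{Upper bounds}\label{subsec:upper}
Fix $\mu\in\zone_n$, and put
$$D=\widehat\mu-\widehat\phi,\qquad L(F)=\int F\,d(\mu-\phi),\qquad r=\chi_T*(\mu-\phi).$$
If $F$ is continuous and both $F$ and $\widehat F$ are integrable, then $|L(F)|\leq\frac1{2\pi}\int|\widehat F||D|$ by Parseval's formula. Inside the zone, $|D(\xi)|\leq\eps|\xi|^\nu\E^{-|c\xi|^\alpha/2}$. Outside it, $|D(\xi)|\leq2\leq2\eps|\xi|^k$. Therefore
\begin{equation}\label{eq:global}
|D(\xi)|\leq2\eps\,(|\xi|^\nu+|\xi|^k)\qquad\text{for all }\xi\in\R.
\end{equation}

\begin{lemma}\label{lem:test}
Let $F$ be a function whose derivative is a Schwartz function. For $x\in\R$ and $R\geq1$,
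$$\left|L\left(F\left(\frac{\cdot-x}{R}\right)\right)\right|\leq\frac{2\eps}{\pi R^\nu}\int|\widehat{F'}(\xi)|\,(|\xi|^{\nu-1}+|\xi|^{k-1})\,d\xi.$$
Moreover, if $h=h(x)>2$, then
\begin{equation}\label{eq:mass}
(\mu+\phi)\left(\left[x-\tfrac h4,x+\tfrac h4\right]\right)\lesssim a(x).
\end{equation}
\end{lemma}

\begin{proof}
The function $F-F(\cdot-A)$ is a Schwartz function, and its Fourier transform is bounded by $2|\widehat{F'}(\xi)|/|\xi|$. Parseval's formula and \eqref{eq:global} give the stated bound with this function in place of $F$. As $A\to+\infty$, $F(\cdot-A)$ converges boundedly to a constant, and $L$ vanishes on constants. This proves the first claim.

Now take $R=h$ and a fixed smooth $F$ with $1_{[-1/4,1/4]}\leq F\leq1_{[-1/2,1/2]}$. By Lemma \ref{lem:scales}(b), $\phi([x-\frac h2,x+\frac h2])\lesssim a(x)$, and \eqref{eq:mass} follows.
\end{proof}

The next lemma combines the mass bound \eqref{eq:mass} with the decay of $D$ inside the zone.

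\begin{lemma}\label{lem:r}
For $x\in\R$ and every Borel set $A\subset[x-2,x+2]$,
$$\int_A|r(y)|\,dy\lesssim a(x)\,\Theta_{W(x)}(A).$$
\end{lemma}

\begin{proof}
Write $h,a,W$ for the values at $x$. Fourier inversion gives $\|r\|_\infty\lesssim\eps$. Together with \eqref{eq:theta}, this settles the case $h\leq32$.

Assume $h>32$. Put $V=\min(T,C_0W)$, where $C_0=\max(1,2(4\nu)^{1/\alpha}/c)$. If $V<T$, then $W^\alpha=\log(\E h)$, so
$$\|r-\chi_V*(\mu-\phi)\|_\infty\lesssim\eps\int_{|\xi|\geq V/2}|\xi|^\nu\E^{-|c\xi|^\alpha/2}\,d\xi\lesssim\eps\,\E^{-(cV/2)^\alpha/4}\leq a.$$
If $V=T$, the left-hand side is zero.

Fix a smooth $\rho$ with $1_{[-1/8,1/8]}\leq\rho\leq1_{[-1/4,1/4]}$. For $y\in A$, put $v_0=(y-x)/h$, so that $|v_0|\leq\frac1{16}$. We split
$$\chi_V(z-y)=\chi_V(z-y)\,\rho\left(\frac{z-x}h\right)+F\left(\frac{z-x}h\right),\qquad F(v)=V\chi(Vh(v-v_0))\,(1-\rho(v)).$$
On the support of $F$ we have $|v|\geq\frac18$ and $|v-v_0|\geq|v|/2$. There, $|F^{(j)}(v)|\leq C_{j,N}(Vh)^{j+1}(Vh|v|)^{-N}$ for all $j$ and $N$. So every Schwartz seminorm of $F$ is bounded independently of $V$, $h$ and $y$. By Lemma \ref{lem:test}, the second term contributes $O(a)$ to $L(\chi_V(\cdot-y))$. Hence
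$$|r(y)|\lesssim a+\int_{|z-x|\leq h/4}|\chi_V(z-y)|\,(\mu+\phi)(dz).$$
Integrate over $y\in A$, and use \eqref{eq:mass}, \eqref{eq:theta} and $W\leq V\leq C_0W$.
\end{proof}

\begin{lemma}\label{lem:smoothing}
Let $B$ be a Borel set, not necessarily bounded, with $\partial B\subset[x-1,x+1]$. Then
$$\left|L(1_B)-\int_Br\right|\lesssim\phi(\bd B)+a(x)\,\Theta_{W(x)}(\bd B).$$
\end{lemma}

\begin{proof}
We may assume $\partial B\neq\emptyset$. Put $A=\bd B\subset[x-2,x+2]$. By Fubini's theorem, $\int_Br=L(1_B*\chi_T)$. The function $1_B$ is constant on the open interval of centre $y$ and radius $\dist(y,\partial B)$, and $\int\chi=1$. Also, $A$ contains the interval of radius $1/T$ around a point of $\partial B$ nearest to $y$. Therefore
$$|1_B-1_B*\chi_T|(y)\lesssim\br{T\dist(y,\partial B)}^{-M}\lesssim(1_A*\kappa_T)(y).$$
Since $\kappa_T*\chi_T=\kappa_T$, we have $L(1_A*\kappa_T)=\int(1_A*\kappa_T)\,r$. It follows that
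$$\left|L(1_B)-\int_Br\right|\lesssim\int(1_A*\kappa_T)\,d(\mu+\phi)=\int\kappa_T(v)\int_{A+v}(2p+r)\,dy\,dv.$$
By Lemma \ref{lem:scales}(a) and (c),
$$\int_{A+v}p\lesssim\phi(A)+a(x)\,m(A)\br{Tv}^k.$$
By Lemma \ref{lem:r} at the point $x+v$, Lemma \ref{lem:scales}(a) and \eqref{eq:theta},
$$\int_{A+v}|r|\lesssim a(x+v)\,\Theta_{W(x+v)}(A)\lesssim a(x)\,\Theta_{W(x)}(A)\br v^{\nu+1/\alpha}.$$
We conclude with $m(A)\lesssim\Theta_{W(x)}(A)$ and $\int\kappa_T(v)\br{Tv}^kdv\lesssim1$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:error}]
The first one is the sum of Lemmas \ref{lem:r} and \ref{lem:smoothing}. For the second one, it suffices to treat a half-line $H$ with endpoint $x$, since a bounded interval is a difference of two half-lines. Put $h=h(x)$.

If $h>2$, choose a smooth $F:\R\to[0,1]$ that equals $1_{H-x}$ outside $[-\frac14,\frac14]$. Then $1_H$ and $F((\cdot-x)/h)$ differ only on $[x-\frac h4,x+\frac h4]$. Both parts of Lemma \ref{lem:test} together give $|L(1_H)|\lesssim a(x)$.

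If $h\leq2$, then $a(x)\asymp\eps$. For a bounded interval $I$, Parseval's formula gives
$$\left|\int_Ir\right|\leq\frac1\pi\int_{-T}^T\frac{|D(\xi)|}{|\xi|}\,d\xi\lesssim\eps.$$
As $r$ is integrable, the same bound holds for $H$. Lemma \ref{lem:smoothing} and Lemma \ref{lem:scales}(c) now yield $|L(1_H)|\lesssim p(x)/T+a(x)$.
\end{proof}

\subsection{Extremal laws and lower bounds}\label{subsec:lower}
We identify integrable functions with measures. For a finite signed measure $\sigma$, put
$$\|\sigma\|=\sup_{0<|\xi|\leq T}\frac{|\widehat\sigma(\xi)|}{\eps|\xi|^\nu\E^{-|c\xi|^\alpha}}.$$
If $\|\sigma\|\leq1$, then $\sigma$ has total mass $0$. If in addition $\phi+\sigma\geq0$, then $\phi+\sigma\in\zone_n$. We shall bound $\Delta$ from below by comparing two laws:
\begin{equation}\label{eq:twopoint}
\Delta(B)\geq\tfrac12\,|\mu(B)-\mu'(B)|\qquad\text{for }\mu,\mu'\in\zone_n.
\end{equation}
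Fix $x\in\R$, and write $h,a,W$ for the values at $x$. The letter $\tau$ denotes a small positive constant, which is chosen anew in each construction and does not depend on $n$, $x$ or $B$.

The first construction brings a mass of order $a$ to $x$, and creates polynomial tails around it. These tails will absorb the negative parts of all later perturbations.

\begin{lemma}\label{lem:reservoir}
There is a probability density $q$ with $\|q-p\|\leq\frac12$, such that $q-p$ has spectrum in a compact set independent of $n$ and $x$, and
$$q(y)\gtrsim f(y):=p(y)+a\br{y-x}^{-M}\qquad\text{for all }y\in\R.$$
\end{lemma}

\begin{proof}
Let $J=[y_0-w,y_0+w]$ be given by Lemma \ref{lem:scales}(d). For $0\leq j\leq\bar\nu$, put
$$b_j=\frac{aw^\nu}{\eps}\int\left(\frac{y-y_0}{w}\right)^j\kappa(y-x)\,dy.$$
Since $|x-y_0|\lesssim h$ and $w\leq2h$, we have $|b_j|\lesssim(w/h)^{\nu-j}\lesssim1$. The functions $\frac{(-1)^j}{j!}\chi^{(j)}$ have their moment of order $j$ equal to $1$, and all their other moments equal to $0$. Define
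$$\Psi=C_1\psi-\sum_{j=0}^{\bar\nu}b_j\,\frac{(-1)^j}{j!}\chi^{(j)},\qquad\sigma(y)=a\,\kappa(y-x)+\frac{\eps}{w^{\nu+1}}\,\Psi\left(\frac{y-y_0}w\right).$$
By Lemma \ref{lem:psi}, we can fix the constant $C_1$ so that $\Psi\geq0$ outside $[-1,1]$. We also have $|\Psi(y)|\lesssim\br y^{-M}$.

By the choice of the $b_j$, the moments of $\sigma$ of orders $0,\ldots,\bar\nu$ vanish. Moreover,
$$\int|y-y_0|^\nu|\sigma(y)|\,dy\lesssim ah^\nu+\eps=2\eps.$$
So $|\widehat\sigma(\xi)|\lesssim\eps|\xi|^\nu$ by \eqref{eq:taylor}. As $w\geq1$, the spectrum of $\sigma$ lies in a fixed compact set. Hence $\|\sigma\|\lesssim1$.

The second term of $\sigma$ is non-negative outside $J$. On $J$ it is at least $-C\eps w^{-\nu-1}\geq-Cp$. For $\tau$ small, $q=p+\tau\sigma$ therefore satisfies $\|q-p\|\leq\frac12$ and $q\geq\frac12p+\tau a\,\kappa(\cdot-x)$.
\end{proof}

The second construction gathers mass into atoms, in a way that cannot be seen inside the zone.

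\begin{lemma}\label{lem:atoms}
Let $\tilde q$ be a probability density with $\|\tilde q-p\|\leq1$. Suppose that $\tilde q\gtrsim g$, where $g$ is a non-negative continuous function such that, with $N=2k+M$,
\begin{equation}\label{eq:slow}
g(z)\lesssim g(y)\br{T(y-z)}^N\qquad\text{for }y\in\R\text{ and }|z-x|\leq2.
\end{equation}
Let $B$ be a Borel set, and let $z_1,\ldots,z_l\in\partial B\cap[x-1,x+1]$ be at mutual distances at least $1/T$. Then $\Delta(B)\gtrsim\frac1T\sum_ig(z_i)$. If $B\subset[x-1,x+1]$, then $\Delta(B)\gtrsim\int_{\bd B}g$.
\end{lemma}

\begin{proof}
For points $z_i'$ with $|z_i'-z_i|\leq1/T$, consider
$$\mu=\tilde q+\frac\tau T\sum_ig(z_i)\left(\delta_{z_i'}-\chi_{2T}(\cdot-z_i')\right).$$
The Fourier transform of each bracket vanishes on $[-T,T]$. At a point $y$, the subtracted density is at most
$$C\tau\sum_ig(z_i)\br{T(y-z_i)}^{-N-2}\lesssim\tau g(y)\sum_i\br{T(y-z_i)}^{-2}\lesssim\tau\tilde q(y).$$
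So $\mu\in\zone_n$ for $\tau$ small. Choose first all the $z_i'$ in $B$, then all of them outside $B$, and let them tend to the $z_i$. The map $z\mapsto\int_B\chi_{2T}(y-z)\,dy$ is continuous. Hence the difference between the two values of $\mu(B)$ tends to $\frac\tau T\sum_ig(z_i)$, and \eqref{eq:twopoint} gives the first claim.

For the second claim, take a maximal family $(z_i)$ in $\partial B$. The intervals $[z_i-\frac2T,z_i+\frac2T]$ then cover $\bd B$, and $\int_{\bd B}g\lesssim\frac1T\sum_ig(z_i)$ by \eqref{eq:slow}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:error}]
Let $q$ and $f$ be as in Lemma \ref{lem:reservoir}. In the first three steps, $B\subset[x-1,x+1]$.
\medskip

\emph{Step 1: $\Delta(B)\gtrsim a\,m(B)$.} The function $\sigma=\tau a\,G(\cdot-x)$ satisfies $\|\sigma\|\lesssim\tau$ and $|\sigma|\lesssim\tau f$. So $q$ and $q+\sigma$ both belong to $\zone_n$. Since $G>0$ on $[-1,1]$, we have $\sigma(B)\gtrsim a\,m(B)$, and \eqref{eq:twopoint} applies.
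\medskip

\emph{Step 2: $\Delta(B)\gtrsim\phi(\bd B)$.} If $|z-x|\leq2$, then $\br{y-x}\leq3\br{T(y-z)}$. By Lemma \ref{lem:scales}(c) and then (a),
$$f(z)\lesssim p(y)+a(y)\br{T(y-z)}^k+a\lesssim p(y)+a\br{T(y-z)}^{2k}\lesssim f(y)\br{T(y-z)}^{2k+M}.$$
Thus Lemma \ref{lem:atoms} applies with $\tilde q=q$ and $g=f\geq p$.
\medskip

\emph{Step 3: $\Delta(B)\gtrsim a\,\Theta_W(B\cup\bd B)$.} Let $|z_0-x|\leq3$, and put $J_0=[z_0,z_0+1/W]$. Only such intervals can meet $B\cup\bd B$. Define
$$\sigma=\tau a\,(\kappa_W-\kappa_W*\chi)(\cdot-z_0).$$
The spectrum of $\sigma$ lies in $\{\frac12\leq|\xi|\leq\varsigma W\}$. On this set $|c\xi|^\alpha\leq\nu\log(\E h)$, so $a\leq\E^\nu\eps\,\E^{-|c\xi|^\alpha}$. Hence $\|\sigma\|\lesssim\tau$.

Next, $|\kappa_W*\chi|(y)\lesssim\br y^{-M}$ uniformly in $W\geq1$. This is clear for $|y|\leq1$. For $|y|>1$, the part $|v|\leq|y|/2$ of $\int\kappa_W(v)\chi(y-v)\,dv$ is bounded using the decay of $\chi$, and the rest using $\kappa_W(v)\lesssim|v|^{-M}$. So, for $\tau$ small, $\tilde q=q+\sigma$ satisfies $\|\tilde q-p\|\leq1$ and
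$$\tilde q(y)\geq\tau a\,\kappa_W(y-z_0)\gtrsim g(y):=aW\br{W(y-z_0)}^{-M}.$$

Comparing $q$ with $\tilde q$ and using Step 1, we get
$$aW\,m(B\cap J_0)\lesssim|\sigma(B)|+a\,m(B)\lesssim\Delta(B).$$
Since $W\leq T$, the function $g$ satisfies \eqref{eq:slow}. Lemma \ref{lem:atoms} then gives
$$aW\,m(\bd B\cap J_0)\lesssim\int_{\bd B}g\lesssim\Delta(B).$$
Taking the supremum over $z_0$ completes Step 3, and the first part of the theorem.
\medskip

\emph{Step 4: long intervals.} Let $I$ have length $\ell\in[1,+\infty]$, and let $x$ be one of its endpoints. Lemma \ref{lem:atoms}, with $\tilde q=q$, $g=f$ and the single point $z_1=x$, gives $\Delta(I)\gtrsim p(x)/T$. As in Step 1, $q+\sigma\in\zone_n$ for $\sigma=\tau a\,G'(\cdot-x)$. We have $|\sigma(I)|=\tau a\,(G(0)-G(\ell))$, where $G(+\infty)=0$. For finite $\ell$,
$$G(0)-G(\ell)=\frac1{2\pi}\int\widehat G(\xi)\,(1-\cos\ell\xi)\,d\xi>0.$$
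This quantity is continuous in $\ell$ and tends to $G(0)>0$ at infinity. It is therefore bounded below on $[1,+\infty]$, and $\Delta(I)\gtrsim a$.
\end{proof}

\begin{remark}
The necessity in Theorem \ref{thm:llt} uses only Steps 1 and 2. The laws built there satisfy $\widehat\mu=\widehat\phi$ for $C\leq|\xi|\leq T_n$, with $C$ fixed. Their residues thus satisfy $|\theta_n-1|=O(\eps_n)$ on the whole zone. If $\gamma>0$, the counterexamples converge mod-$\phi$, with limiting function $1$. In that case, adding mod-$\phi$ convergence to the hypotheses relaxes none of the three conditions.
\end{remark}

\section{The critical scale}\label{sec:critical}

\subsection{Measures with a spectral gap}
\begin{definition}
We denote by $\gap$ the set of non-negative Radon measures $\lambda$ on $\R$ such that every Schwartz function $g$ with spectrum in $[-1,1]$ is $\lambda$-integrable, with $\int g\,d\lambda=\int g\,dm$.
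\end{definition}

This set contains the measures $(1+\cos by)\,dy$ with $b\geq1$. By Poisson summation, it also contains the lattices $b\sum_{j\in\mathbb Z}\delta_{bj}$ with $0<b\leq2\pi$.

\begin{theorem}\label{thm:critical}
Fix $x$ with $p(x)>0$.
\begin{enumerate}
\item For every admissible sequence, the measures
$$\lambda_n(A)=\frac{T_n}{p(x)}\,\proba\!\left[Y_n-x\in\frac{A}{T_n}\right]$$
are relatively compact for the vague topology, and their limit points belong to $\gap$. Conversely, each element of $\gap$ is the limit of $(\lambda_n)$ for some admissible sequence.
\item Let $\ell_n\to0$ with $T_n\ell_n\to+\infty$. Then
$$\Delta_n([x,x+\ell_n])\leq(1+o(1))\left(\frac{2\pi\,p(x)}{T_n}+C_*\,\eps_n\ell_n\right),\qquad C_*=\frac{\Gamma(\frac{\nu+1}\alpha)}{\pi\alpha\,c^{\nu+1}}.$$
If $p$ has no zero, the two sides are equivalent.
\end{enumerate}
\end{theorem}

We shall use Selberg's functions; see \cite{Vaa85}, or \cite[Theorem 2.3]{Hej13}. Given $I=[x_1,x_2]$ and $T>0$, there are continuous integrable functions $g^-\leq1_I\leq g^+$ with spectrum in $[-T,T]$, such that
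\begin{equation}\label{eq:selberg}
\int|g^\pm-1_I|\,dm=\frac{2\pi}T,\qquad|g^\pm-1_I|(y)\leq\sum_{i=1}^2\left(\frac{\sin(T(y-x_i)/2)}{T(y-x_i)/2}\right)^2.
\end{equation}

\subsection{Realisation of the local limits}
We call \emph{corrector} a real, bounded, continuous and integrable function $\sigma$, independent of $n$, with two properties:
\begin{itemize}
\item $|\widehat\sigma(\xi)|\leq|\xi|^\nu\E^{-|c\xi|^\alpha}$ on $\R$;
\item outside some compact subset of $\{p>0\}$, $\sigma(y)$ is at least a positive constant times $\br y^{-M}$.
\end{itemize}
By Lemma \ref{lem:psi} and \eqref{eq:taylor}, a small multiple of a suitable translate of $\psi$ is a corrector.

Fix a real, smooth, compactly supported function $v$ with $v^2\leq p$ on $\R$ and $v^2=p$ near $x$. Put
$$\zeta_n=(1-\sqrt{\eps})\,(\chi_{\sqrt T}*v)^2,\qquad T'=T+2\sqrt T.$$
The Fourier transform of $\chi_{\sqrt T}*v-v$ is $(\widehat\chi(\xi/\sqrt T)-1)\,\widehat v(\xi)$. Each of its Schwartz seminorms decays faster than any power of $T$. As $\eps\geq T^{-k}$, we obtain
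\begin{equation}\label{eq:zeta}
\zeta_n=(1-\sqrt\eps)\,v^2+o(\eps)\quad\text{in every Schwartz seminorm}.
\end{equation}

\begin{lemma}\label{lem:modulation}
Let $\sigma$ be a corrector. For $\lambda\in\gap$, put $\lambda'(A)=\lambda(T'(A-x))/T'$. For $n$ large, independently of $\lambda$, the measure
$$\mu_n=(p+\eps\sigma-\zeta_n)\,m+\zeta_n\,\lambda'$$
belongs to $\zone_n$.
\end{lemma}

\begin{proof}
By \eqref{eq:zeta},
$$p+\eps\sigma-\zeta_n\geq\sqrt\eps\,p+\eps\sigma-o(\eps)\br y^{-M}.$$
On the compact set attached to $\sigma$, the term $\sqrt\eps\,p$ dominates the two others. Outside it, $\eps\sigma$ dominates the last one. So $\mu_n\geq0$.

For $|\xi|\leq T$, the Schwartz function $\zeta_n(y)\E^{\I\xi y}$ has spectrum in $[-T',T']$. It thus has the same integral for $\lambda'$ and for $m$. Hence $\widehat\mu_n=\widehat\phi+\eps\widehat\sigma$ on $[-T,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
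(1) By Corollary \ref{cor:interval} and the bound $aW\lesssim\eps$, we have $\lambda_n([z,z+1])\lesssim1/p(x)$ uniformly in $z$. This gives the relative compactness, and it allows us to pass to the limit in integrals of Schwartz functions. If such a function $g$ has spectrum in $[-1,1]$, then Parseval's formula gives $|L(g(T(\cdot-x)))|\lesssim\eps\|g\|_1/T$. Therefore
$$\int g\,d\lambda_n=\int g(z)\,\frac{p(x+z/T)}{p(x)}\,dz+o(1)\to\int g\,dm,$$
and the limit points belong to $\gap$.

Conversely, fix $\lambda\in\gap$ and a corrector. Give $Y_n$ the law $\mu_n$ of Lemma \ref{lem:modulation} for $n$ large, and the law $\phi$ otherwise. By \eqref{eq:zeta}, $p+\eps\sigma-\zeta_n$ tends to $0$ uniformly near $x$. So, for $g$ continuous with compact support,
$$\int g\,d\lambda_n=\frac T{T'}\int g\left(\frac{Tz}{T'}\right)\frac{\zeta_n(x+z/T')}{p(x)}\,\lambda(dz)+o(1)\to\int g\,d\lambda.$$

(2) Let $I=[x,x+\ell]$ and $\mu\in\zone_n$. Since $g^-\leq1_I\leq g^+$,
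$$|\mu(I)-\phi(I)|\leq\max_\pm\left(\int|g^\pm-1_I|\,p\,dm+|L(g^\pm)|\right).$$
By \eqref{eq:selberg}, the function $|g^\pm-1_I|$ has integral $2\pi/T$, of which only $O(T^{-2})$ lies outside any fixed neighbourhood of $x$. The first term is therefore $(2\pi p(x)+o(1))/T$. For the second term, note that
$$C_*=\frac1{2\pi}\int|\xi|^\nu\E^{-|c\xi|^\alpha}d\xi.$$
By \eqref{eq:class} and dominated convergence, uniformly in $\mu$,
$$|L(g^\pm)|\leq\frac{\|g^\pm\|_1}{2\pi}\int_{-T}^T|D|\leq\left(\ell+\frac{2\pi}T\right)(C_*+o(1))\,\eps.$$
As $T\ell\to+\infty$, the upper bound follows.

For the lower bound, let $N=\lceil T'\ell/2\pi\rceil$, so that $\ell/N\sim2\pi/T$. Apply Lemma \ref{lem:modulation} to the lattice of step $T'\ell/N\leq2\pi$. Then $\lambda'=\frac\ell N\sum_j\delta_{x+j\ell/N}$ has $N+1$ atoms in $I$. The derivatives $\zeta_n'$ are uniformly bounded, so comparing a Riemann sum with its integral gives
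\begin{align*}
\mu_n(I)-\phi(I)&=\eps\int_I\sigma+\frac\ell N\sum_{j=0}^N\zeta_n\left(x+\frac{j\ell}N\right)-\int_I\zeta_n\\
&=(\sigma(x)+o(1))\,\eps\ell+\frac{2\pi p(x)+o(1)}T.
\end{align*}
It remains to find correctors with $\sigma(x)$ arbitrarily close to $C_*$. Let $\rho:\R\to[0,1]$ be even, smooth and compactly supported in $\R\setminus\{0\}$. Let $\sigma_0$ be the real Schwartz function with
$$\widehat{\sigma_0}(\xi)=\rho(\xi)\,|\xi|^\nu\E^{-|c\xi|^\alpha+\I\xi x},$$
and let $\sigma_1$ be a fixed corrector. When $p$ has no zero, every compact set lies in $\{p>0\}$. So $(1-\delta)\sigma_0+\delta\sigma_1$ is a corrector for each $\delta\in(0,1)$. Its value at $x$ tends to $C_*$ as $\delta\to0$ and $\rho$ increases to $1$.
\end{proof}

\begin{remark}
The length $2\pi/T_n$ is an exact threshold. Choosing a translated lattice of step $2\pi$ in Theorem \ref{thm:critical}(1), one can have $\lambda_n([0,b])\to0$ for any given $b<2\pi$. On the other hand, the above computation with $g^-$ gives $\liminf\lambda_n([0,b])\geq b-2\pi$ for every admissible sequence. Selberg's functions are not extremal for all lengths $b$; for the exact extremal problem, see \cite{DL92,Lit13}.
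\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Gaussian reference law}
Let $\phi$ be the standard Gaussian law, and define $x_n^*>0$ by $p(x_n^*)=\eps_n$, so that $x_n^*\sim\sqrt{\nu\log t_n}$. As soon as $x_n^*\geq\nu+1$, we have for $|y|\geq x_n^*$
$$u_n(y)=\exp\left(\frac{y^2-(x_n^*)^2}{2(\nu+1)}\right)\geq1+|y|-x_n^*.$$
Since $u_n=1$ on $[-x_n^*,x_n^*]$, it follows that $h_n(x)=1+(|x|-x_n^*)_+$. Condition \eqref{eq:flat} reads $x_n=o(s_n)$. Theorems \ref{thm:llt} and \ref{thm:error} give the following.

\begin{proposition}
Let $B$ be a bounded Borel set with $m(\partial B)=0<m(B)$, and let $1+|x_n|=o(s_n)$. Then \eqref{eq:llt} holds for all admissible sequences if and only if
$$s_n=o(t_n^{\gamma+1/2})\qquad\text{and}\qquad\nu\log t_n-x_n^2\to+\infty.$$
Moreover, for $n$ large and uniformly in $x\in\R$,
$$\Delta_n((-\infty,x])\asymp\frac{\E^{-x^2/2}}{t_n^{\gamma+1/2}}+\frac{1}{t_n^{\nu/2}\,(1+(|x|-x_n^*)_+)^\nu}.$$
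\end{proposition}

\begin{example}
For the centred log-determinant of the Gaussian Unitary Ensemble, \cite[Section 5.2]{DMN17} records a zone with $t_n=\frac12\log\frac n2$, $\gamma=1$ and $\nu=1$. This zone yields \eqref{eq:llt} whenever $1+|x_n|\ll s_n\ll(\log n)^{3/2}$ and $\log\log n-x_n^2\to+\infty$.
\end{example}

\subsection{Heavy-tailed reference laws}
Suppose that $\alpha<2$ and $|\beta|<1$. Then $p(x)\sim C_\pm|x|^{-1-\alpha}$ as $x\to\pm\infty$, with $C_\pm>0$ \cite{Zol86}. So \eqref{eq:flat} holds for every sequence $(x_n)$. We also have
$$h_n(x)\asymp\min\left\{\br x,\;1+\left(\eps_n\br x^{1+\alpha}\right)^{\frac1{\nu+1}}\right\}.$$
For the upper bound, take $y=0$ or $y=x$ in the definition of $h_n$. For the lower bound, note that either $|y-x|\geq|x|/2$ or $\br y\asymp\br x$.

\begin{proposition}
Let $B$ be a bounded Borel set with $m(\partial B)=0<m(B)$, and let $s_n\to+\infty$. Then \eqref{eq:llt} holds for all admissible sequences if and only if $s_n=o(T_n)$ and $|x_n|=o(\eps_n^{-1/(1+\alpha)})$. Moreover, if $\nu\geq\alpha$, then for $n$ large
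$$\sup_{\mu\in\zone_n}\,\sup_{x\geq0}\left|\frac{\mu([x,+\infty))}{\phi([x,+\infty))}-1\right|\asymp\frac1{T_n}+\eps_n^{1/(1+\alpha)}.$$
If $\nu<\alpha$, this supremum is infinite.
\end{proposition}

\begin{proof}
The first claim is Theorem \ref{thm:llt}. Since $\phi([x,+\infty))\asymp\br x^{-\alpha}$ for $x\geq0$, Theorem \ref{thm:error} shows that the worst relative error at $x$ has order
$$\frac1{T\br x}+\eps\br x^{\alpha-\nu}+\min\left\{\eps\br x^\alpha,\;\eps^{\frac1{\nu+1}}\br x^{\frac{\alpha-\nu}{\nu+1}}\right\}.$$
This is unbounded if $\nu<\alpha$. If $\nu\geq\alpha$, the second term is at most $\eps$. The third one is then largest at $\br x=\eps^{-1/(1+\alpha)}$, where it equals $\eps^{1/(1+\alpha)}$.
\end{proof}

\begin{example}
Let $X_n$ be the winding number at time $n$ of a planar Brownian motion started at $1$. It has a Cauchy zone of control with $t_n=\log\sqrt{8n}$, $\nu=\omega=1$ and $\gamma$ arbitrary \cite[Section 6.2]{DMN17}. So \eqref{eq:llt} holds for $|x_n|=o(\sqrt{\log n})$, at every scale $s_n\to+\infty$ that is bounded by a power of $\log n$. Furthermore, the Cauchy approximation of $\proba[Y_n\geq x]$ has relative error $O((\log n)^{-1/2})$, uniformly over all $x\geq0$.
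\end{example}

\end{document}
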